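# Chern class inequalities and positive curvature for ample vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ample vector bundles need not be Griffiths positive. We prove that they are Griffiths positive, in every dimension, near the equality case of Bogomolov's inequality. An ample bundle of rank 2 on a projective $n$-fold is Griffiths positive as soon as $c_1^2\ge 4\cos^2\big(\frac{\pi}{4n+4}\big)\,c_2$ on every surface. A similar inequality gives dual Nakano positivity. For $n=2$ it reads $c_1^2>3c_2$, and ball quotients show that this is optimal. In arbitrary rank, dual Nakano positivity follows from a bound on the discriminant and on the instability along surfaces. The proofs rest on a criterion of Nakai–Moishezon type for curvature positivity and on a subharmonicity property of the volume of divisors.

MSC Classification 2020. 32J25, 32L05, 14J60, 14C20

## 1. Introduction

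Let $E$ be a holomorphic vector bundle of rank $r$ on a complex projective manifold $X$ of dimension $n\ge2$, and put $F=E^*$. Let $q$ be a smooth hermitian metric on $F$, with Chern curvature coefficients $c_{jk\lambda\mu}$ in an orthonormal frame. We consider the hermitian form

$$R_q(\gamma)=-\sum c_{jk\lambda\mu}\,\gamma_{j\lambda}\overline\gamma_{k\mu},\qquad \gamma\in T_X\otimes F.\tag{1.1}$$

The bundle $E$ is *Griffiths positive* if, for some $q$, the form $R_q$ is positive on nonzero decomposable tensors. It is *dual Nakano positive* if $R_q$ can be made positive definite. One has

$$\text{dual Nakano positive}\ \Longrightarrow\ \text{Griffiths positive}\ \Longrightarrow\ \text{ample}.$$

Griffiths [Gri69] asked whether the second arrow can be reversed. It can on curves ([Ume73], [CaF90]). In general, ampleness of $E$ implies Griffiths positivity of $E\otimes\det E$ ([Ber09], [MoT07]). Demailly ([Dem21], [Dem22]) proposed elliptic systems designed to produce positive metrics on $E$ itself. He also introduced the thresholds $\tau_A(E)\le\tau_G(E)\le\tau_{N^*}(E)$, which are the infima of the exponents $t$ for which $E\otimes(\det E)^t$ is ample, Griffiths positive and dual Nakano positive respectively.

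The answer to Griffiths' question is now known to be negative. Du–Xie [DuX26a] and OpenAI [OAI26] have constructed counterexamples of rank 2 on surfaces. What remains is the following problem.

**1.2. Problem.** *Find algebraic conditions, numerical if possible, under which an ample vector bundle is Griffiths positive or dual Nakano positive.*

We give such conditions in all dimensions. Write $\Delta(E)=2r\,c_2(E)-(r-1)\,c_1(E)^2$. For $r=2$ and $0<\theta<\pi/2$, consider the inequality

$$c_1(E)^2\cdot S\ \ge\ 4\cos^2\theta\ \,c_2(E)\cdot S\qquad\text{for every irreducible surface }S\subset X.\tag{1.3}$$

Equivalently, $\Delta(E)\cdot S\le\tan^2\theta\ c_1(E)^2\cdot S$. When $b_4(X)=1$, this is a single inequality between Chern numbers.

**1.4. Theorem.** *Let $E$ be an ample vector bundle of rank $2$ on $X$ satisfying* (1.3).

(a) *If $\theta\le\dfrac{\pi}{4(n+1)}$, then $E$ is Griffiths positive.*

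(b) *If $\theta\le\dfrac{\pi}{12(n+1)}$, or if $\theta<\dfrac{\pi}{n(n+1)}$, then $E$ is dual Nakano positive.*

No stability is assumed, and $E$ may be arbitrarily close to losing its ampleness along a subvariety. When $c_1^2\equiv4\cos^2\theta\,c_2$ numerically, ampleness alone forces $\theta<\pi/(n+1)$. Part (a) then covers a quarter of this interval, whatever the dimension. No such statement holds for Nakano positivity. These points are explained in section 6.

**1.5. Corollary.** *An ample bundle of rank $2$ on a projective surface with $c_1^2>3c_2$ is dual Nakano positive.*

This is the case $n=2$ of (b), and it is best possible. The cotangent bundle of a compact quotient of the 2-ball is ample, has $c_1^2=3c_2$, and is not dual Nakano positive ([LSY13], [Dem22, §1]).

Our proofs allow twists by $\mathbb Q$-line bundles. Twisting a rank 2 bundle by $(\det E)^t$ preserves $\Delta$ and multiplies $c_1$ by $1+2t$. Since $\tau_A\ge-\frac12$, we obtain the following.

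**1.6. Corollary.** *Let $E$ have rank $2$ and ample determinant. Suppose that $\Delta(E)\cdot S\le d^2\,c_1(E)^2\cdot S$ for all surfaces $S\subset X$, where $d\ge0$. Then*

$$\tau_G(E)\le\max\Big(\tau_A(E),\ \frac d2\cot\frac{\pi}{4n+4}-\frac12\Big).$$

*The same holds for $\tau_{N^*}(E)$, with $4n+4$ replaced by $(n+1)\min(n,12)$. In particular, $\tau_A=\tau_G=\tau_{N^*}$ whenever $c_1^2\ge4c_2$ on all surfaces.*

In rank at least 3, an upper bound for $\Delta$ is not enough by itself (see 6.1 (d)). It becomes sufficient once the instability is also bounded.

**1.7. Theorem.** *Let $E$ be ample of rank $r\ge2$, and put $\varepsilon=2^{-n-5}r^{-6}$. Assume that for every smooth projective surface $T$ with a morphism $T\to X$ of two-dimensional image,*

$$\Delta(E)\cdot T\le\varepsilon^2\,c_1(E)^2\cdot T,\qquad \mu_{\max}(E_{|T})\le(1+\varepsilon)\,\mu(E_{|T}),$$

*where slopes are taken with respect to $c_1(E)$. Then $E$ is dual Nakano positive.*

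The closest earlier results known to us are the following. Schneider and Tancredi [ScT85] used the inequality $c_1^2>2c_2$ in a criterion for the *ampleness* of semistable rank 2 bundles on surfaces. Lübke [Lüb91] deduced Griffiths positivity from a *pointwise* inequality between the Chern forms of a Hermite–Einstein metric. Pingali [Pin20] proposed a vector bundle Monge–Ampère equation as a route to positive metrics. Numerically projectively flat bundles, which correspond to $\varepsilon=0$, are treated in [Dem22, 1.10 and 2.10]. Du and Xie [DuX26b] characterize Griffiths positivity by a convexity condition on jets of sections, which is not numerical.

We do not solve any differential equation. Section 2 reduces positivity to the existence, on each subvariety, of metrics that may be singular and degenerate. Section 3 shows that an inequality such as (1.3) makes the volume function subharmonic on a plane in the Néron–Severi space. Section 4 turns this into metrics and proves Theorem 1.4. Section 5 proves Theorem 1.7.

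An *alteration* of a variety $V$ is a surjective, generically finite morphism to $V$ from a connected projective manifold. A $\mathbb Q$-twist is locally trivial, and it becomes a genuine line bundle on some alteration [BlG71]. Such twists therefore play no role below. We write $\mathbb P(E)$ for the bundle of hyperplanes, use additive notation for line bundles, and often omit pull-backs.

## 2. A criterion of Nakai–Moishezon type

Let $P$ be one of the symbols $G$, $N^*$. A *$P$-tensor* is a decomposable tensor if $P=G$, and an arbitrary tensor if $P=N^*$. The signs $\ge_P$ and $>_P$ denote inequalities tested on nonzero $P$-tensors. A metric $q$ is *$P$-negative* if $R_q>_P0$. We fix a Kähler form $\kappa$ on $X$ and a smooth metric $q_0$ on $F$. Recall that

$$R_{e^\varphi q}=e^\varphi\,(R_q+i\partial\overline\partial\varphi\otimes q).$$

We use a standard linear description of negativity ([Ber09, §2]; see also [DuX26a]). Take local coordinates and a local holomorphic frame. Let $q$ be any smooth hermitian form on the bundle, and let $u_j$ be holomorphic sections. At a given point, the sum $\sum\partial_j\overline\partial_k\,q(u_j,u_k)$ depends only on $\gamma=\sum\partial_j\otimes u_j$ and $w=\sum\partial_ju_j$. Call it $L_q(\gamma,w)$. It is linear in $q$. If $q$ is a metric with Chern connection $D$, then

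$$L_q(\gamma,w)=R_q(\gamma)+\Big|\sum D_ju_j\Big|_q^2,\qquad\text{hence}\qquad R_q(\gamma)=\min_wL_q(\gamma,w).\tag{2.1}$$

Thus $q$ is a $P$-negative metric exactly when $L_q(\gamma,w)>0$ for all $(\gamma,w)\ne0$ with $\gamma$ a $P$-tensor. Likewise, the inequality $R_q\ge_Pc\,\kappa\otimes q$ is equivalent to

$$L_q(\gamma,w)\ge c\,(\kappa\otimes q)(\gamma)\qquad\text{for all $P$-tensors $\gamma$ and all }w.\tag{2.2}$$

Condition (2.2) also makes sense for semidefinite forms. It is stable under sums and under pull-back by holomorphic bundle maps. A metric on a quotient bundle satisfies it if and only if its pull-back does.

**2.3. Definition.** *Let $V\subset X$ be an irreducible subvariety of positive dimension. Let $F'\ne0$ be an algebraic subbundle of $F$ over a dense Zariski open subset of $V$. A $P$-negative image of $F'$ consists of an alteration $f:Y\to V$ and, over a dense Zariski open subset of $Y$, a nonzero algebraic bundle map $\alpha:f^*F'\to H$ and a smooth metric $q$ on $H$, such that*

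$$R_q\ge_Pc\,f^*\kappa\otimes q,\qquad\alpha^*q\le C\,f^*q_0$$

*for some constants $c,C>0$.*

For example, suppose that $B$ is a big line bundle on $Y$. Write $B$ as the sum of an ample and an effective $\mathbb Q$-divisor. This gives a bounded metric on $B^*$ which is smooth on a Zariski open set and satisfies the curvature inequality there. So any nonzero map $f^*F'\to B^*$ that is bounded with respect to smooth metrics is a $P$-negative image, for both values of $P$.

**2.4. Theorem.** *The bundle $E$ is $P$-positive if and only if every pair $(V,F')$ as above has a $P$-negative image.*

The induction on subvarieties follows the pattern of [DeP04]. The regularized maximum used there is not available for hermitian forms, and we replace it by sums and cut-offs.

*Proof.* The necessity is clear. We prove the sufficiency in three steps.

*Step 1. Filtrations.* Given a $P$-negative image of $F'$, choose a smooth dense Zariski open set $U\subset V$ over which $f$ is finite étale and all the data are defined. Summing $\alpha^*q$ over the sheets gives a bounded semidefinite form on $F'$ satisfying (2.2). Its kernel is the kernel of the algebraic map $F'\to f_*H$. After shrinking $U$, this kernel is a subbundle of smaller rank.

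Starting from $F'=F$ and repeating, we obtain a filtration

$$0=F_0\subset F_1\subset\dots\subset F_l=F_{|U}$$

and metrics $q_i$ on $F_i/F_{i-1}$ with $R_{q_i}\ge_Pc\,\kappa\otimes q_i$. Viewed as forms on $F_i$, they satisfy $q_i\le Cq_0$.

We now show by noetherian induction that $F$ has a $P$-negative metric near every closed algebraic set $Z\subset X$. Let $V$ be a component of $Z$, and take $U\subset V$ as above, disjoint from the other components. If $V$ is a point, we take $l=1$ and any metric. Put $Z'=Z\smallsetminus U$.

By induction, there is a metric $p$ near $Z'$ with $R_p\ge_Pc\,\kappa\otimes p$, after decreasing $c$. We may assume that $p$ is comparable to $q_0$. Choose a smooth function $\psi\le0$ on $X\smallsetminus Z'$ which tends to $-\infty$ along $Z'$ and satisfies $i\partial\overline\partial\psi\ge-\kappa$. The sets $U\cap\{\psi\ge-T\}$ are compact. If $Z'$ is empty, then $U$ is compact and the cut-offs below are not needed.

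*Step 2. Gluing along $U$.* We claim that each $F_i$ has a $P$-negative metric $p_i$ over $U$ which is a constant multiple of $p$ outside a compact subset of $U$.

Suppose $p_{i-1}$ has been constructed, and normalize the constant to 1. Extend it to a smooth metric $\widetilde p$ on $F_i$, equal to $p$ outside a compact set. For $0<a<c/2$ put

$$\widehat p=(1+e^{a\psi})\,\widetilde p,\qquad \widehat q=e^{2a\psi}q_i.$$

Then $\widehat q$ is $P$-negative on $F_i/F_{i-1}$. Moreover

$$i\partial\overline\partial\log(1+e^{a\psi})\ge-a\kappa+\tfrac14a^2e^{a\psi}\,i\partial\psi\wedge\overline\partial\psi.$$

Hence, for $a$ small, $\widehat p$ is $P$-negative on $F_{i-1}$, and outside a compact set we have on $F_i$

$$R_{\widehat p}\ge_Pc'\,(\kappa+e^{a\psi}\,i\partial\psi\wedge\overline\partial\psi)\otimes p,\qquad c'>0.\tag{2.5}$$

Work in a local frame of $F_i$ adapted to $F_{i-1}$, and let $\gamma$ be a $P$-tensor. Then $L_{\widehat q}(\gamma,w)\ge0$, with equality only if $\gamma\in T_U\otimes F_{i-1}$ and $w\in F_{i-1}$. On nonzero pairs of this kind, $L_{\widehat p}$ is positive. By compactness and (2.5), the metric $\widehat p+K\widehat q$ is $P$-negative on all of $U$ for some large $K$, which we fix.

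Next we cut off the second term. Let $\chi$ be the square of a smooth nondecreasing function which equals 0 on $]-\infty,0]$ and 1 on $[1,+\infty[$. Where $\chi>0$, the function $\chi\cdot(\log\chi)'$ is nonnegative and bounded, and $\chi\cdot(\log\chi)''$ is bounded. Consequently the form $q_T=\chi(\psi+T)\,K\widehat q$ satisfies, for $P$-tensors on the set $\{-T\le\psi\le-T+1\}$,

$$L_{q_T}(\gamma,w)\ge-C'e^{2a\psi}\,\big((\kappa+i\partial\psi\wedge\overline\partial\psi)\otimes p\big)(\gamma),$$

with $C'$ independent of large $T$. For $T$ large enough, (2.5) absorbs this loss. So $\widehat p+q_T$ is $P$-negative on $U$.

On $\{\psi\le-T\}$ this metric equals $(1+e^{a\psi})p$. There we replace the function $\log(1+e^{at})$ by a smooth convex function which agrees with it for $t\ge-T-1$ and is constant near $-\infty$. The slope of the new function lies in $[0,a]$, so negativity is preserved. This gives $p_i$.

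*Step 3. Normal directions.* Extend $p_l$ to a smooth metric $p'$ on $F$ over $X$ which is a constant multiple of $p$ near $Z'$. Let $\rho=\sum|s_\nu|^2$, where the sections $s_\nu$ generate a twist of the ideal sheaf of $Z$. At points of $Z$ we have

$$R_{e^{K'\rho}p'}=R_{p'}+K'\,i\partial\overline\partial\rho\otimes p'.$$

The last form is semipositive along $Z$. At points of $U$ its kernel is $T_U\otimes F$, where $R_{p'}=R_{p_l}>_P0$. Near $Z'$, the metric $p'$ is already $P$-negative. By compactness, $e^{K'\rho}p'$ is $P$-negative along $Z$ for large $K'$, hence in a neighborhood of $Z$. ∎

## 3. Subharmonicity of the volume

Let $Z$ be a projective manifold of dimension $N$. The volume is a continuous function on the real Néron–Severi space. It is homogeneous of degree $N$ and positive exactly on big classes.

For a big class $\alpha$, let $\mathcal N(\alpha)$ be the set of nef classes $\beta=\mu^*\alpha-D$, where $\mu$ is a smooth modification of $Z$ and $D$ is an effective $\mathbb Q$-divisor. Write $\beta\le\beta'$ if $\beta'-\beta$ is pseudoeffective on a common model. Intersection numbers of nef classes are monotone for this order. We use the following results of Boucksom, Favre and Jonsson [BFJ09, §§2–3 and Theorem A].

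- The set $\mathcal N(\alpha)$ is directed, and $\operatorname{vol}(\alpha)=\sup_{\beta\in\mathcal N(\alpha)}\beta^N$ (Fujita's theorem).
- The volume is $C^1$ on the big cone. Its derivative at $\alpha$ in a nef direction $B$ is $N\sup_{\beta\in\mathcal N(\alpha)}\beta^{N-1}B$. In particular, its differential at a nef and big class $\alpha$ is $N\alpha^{N-1}$.

We first add a second order term to the algebraic Morse inequality of Siu and Demailly.

**3.1. Lemma.** *Let $N\ge2$. Let $A,B$ be nef classes such that $A-cB$ is big, where $c>0$. Then for $0\le t\le c$,*

$$\operatorname{vol}(A-tB)\ge A^N-Nt\,A^{N-1}B+\binom N2t^2\Big(1-\frac tc\Big)^{N-2}A^{N-2}B^2.$$

*Proof.* By continuity we may assume that $A$, $B$ and $c$ are rational. For rational $u\in\,]0,c[$, the class

$$\alpha=A-uB=\Big(1-\frac uc\Big)A+\frac uc\,(A-cB)$$

is big, and $(1-u/c)A$ belongs to $\mathcal N(\alpha)$. So the derivative of the volume at $\alpha$ can be computed using only classes $\beta\ge(1-u/c)A$.

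For such $\beta$ and $1\le j\le N-1$, intersect the effective class $A-uB-\beta$ with $\beta^{j-1}A^{N-1-j}B$. This gives

$$\beta^jA^{N-1-j}B\le\beta^{j-1}A^{N-j}B-u\Big(1-\frac uc\Big)^{N-2}A^{N-2}B^2.$$

Summing over $j$ and taking the supremum over $\beta$, we find

$$-\frac d{du}\operatorname{vol}(A-uB)\le NA^{N-1}B-N(N-1)\,u\Big(1-\frac uc\Big)^{N-2}A^{N-2}B^2.$$

This extends to real $u$ by continuity. Integrating from 0 to $t$ proves the lemma. ∎

**3.2. Theorem.** *Let $\omega,\delta$ be real divisor classes on $Z$, and let $\sigma>0$. Assume that $(\delta^2+\sigma^2\omega^2)\cdot S\ge0$ for every irreducible surface $S\subset Z$. Then*

$$u(x+iy)=\operatorname{vol}(x\omega+y\sigma^{-1}\delta)$$

*is subharmonic on $\mathbb C$.*

*Proof.* For $N=1$ the function is convex, so let $N\ge2$. Let $\alpha$ be a big class, and choose $\beta_0\in\mathcal N(\alpha)$ ample on $Z$. Let $\gamma$ be one of the four classes $\pm\omega$, $\pm\sigma^{-1}\delta$. Write $\gamma=B'-B$ with $B,B'$ ample, and fix $c>0$ such that $\beta_0-cB$ is ample.

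For $\beta\in\mathcal N(\alpha)$ with $\beta\ge\beta_0$, apply Lemma 3.1 with $A=\beta+tB'$ on a model where $\beta$ lives. Expanding in $t$, we obtain for small $t>0$

$$\operatorname{vol}(\alpha+t\gamma)\ge\operatorname{vol}(\beta+t\gamma)\ge\beta^N+Nt\,\beta^{N-1}\gamma+\binom N2t^2\,\beta^{N-2}\gamma^2-Ct^3.$$

The range of $t$ does not depend on $\beta$. Neither does $C$, because $\beta$ is dominated by a fixed ample class.

Now add the four inequalities. The linear terms cancel. The quadratic terms add up to a positive multiple of $\beta^{N-2}(\delta^2+\sigma^2\omega^2)$. This number is nonnegative, since the direct image of $\beta^{N-2}$ on $Z$ is a limit of effective 2-cycles. Taking the supremum over $\beta$ gives

$$\liminf_{t\to0}\ t^{-2}\big(u(z+t)+u(z-t)+u(z+it)+u(z-it)-4u(z)\big)\ge0$$

wherever $u(z)>0$. The same inequality is trivial where $u(z)=0$.

It follows that $u+\eta|z|^2-h$ has no local maximum, for any $\eta>0$ and any harmonic function $h$. Hence $u$ is subharmonic. ∎

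**3.3. Corollary.** *Under the assumptions of Theorem 3.2, write $\sigma=\tan\theta$ with $0<\theta<\pi/2$.*

(a) *If $\omega$ is not big, then $\operatorname{vol}(\omega+s\delta)/\operatorname{Im}(1+is\sigma)^N$ is a nondecreasing function of $s$ in the range $0<\arctan(s\sigma)<\pi/N$.*

(b) *If $\omega$ is nef and big and $N\theta<\pi$, then*

$$\cos^N\!\theta\ \operatorname{vol}(\omega-\delta)\ge\omega^N\cos N\theta-\sigma^{-1}(\delta\,\omega^{N-1})\sin N\theta.$$

*Proof.* Put $g(\varphi)=u(e^{i\varphi})$. Since $u$ is subharmonic and homogeneous of degree $N$, the distribution $\nu=g''+N^2g$ is a positive measure. For $0<\varphi<\pi/N$ we have

$$g(\varphi)=g(0)\cos N\varphi+\frac{g'(0+)}N\sin N\varphi+\frac1N\int_{]0,\varphi]}\sin N(\varphi-t)\,d\nu(t).$$

In case (a), $g(0)=0$. The quotient

$$\frac{\sin N(\varphi-t)}{\sin N\varphi}=\cos Nt-\cot N\varphi\,\sin Nt$$

is nonnegative for $t\le\varphi$ and nondecreasing in $\varphi$. So $g(\varphi)/\sin N\varphi$ is nondecreasing, which is the assertion.

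In case (b), replace $\delta$ by $-\delta$. Then $g(0)=\omega^N$ and $g'(0)=-N\sigma^{-1}\delta\,\omega^{N-1}$. Take $\varphi=\theta$ and discard the integral. ∎

## 4. Bundles of rank two

We need the positivity theorem for direct images ([Ber09], [BeP08], [PăT18]), in the form given in [HPS18, Theorem 21.1]. Let $\pi:Z\to V$ be a surjective projective morphism of connected complex manifolds, and let $L$ be a line bundle on $Z$ with a singular metric $e^{-\varphi}$ of semipositive curvature. Then the fiberwise $L^2$ metric on $\pi_*(K_{Z/V}\otimes L\otimes\mathcal I(\varphi))$ is Griffiths semipositive.

This sheaf may well be zero. The next proposition shows that a comparison of two volumes is enough to get around that difficulty.

**4.1. Proposition.** *Let $V$ be a projective manifold, and let $E$ be a rank $2$ bundle on $V$ such that $c_1=c_1(E)$ is big. Let $\xi$ be the class of $\mathcal O(1)$ on $\pi:\mathbb P(E)\to V$, and assume that*

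$$\operatorname{vol}(3\xi-c_1)>\operatorname{vol}(\xi).$$

*Then, over a dense Zariski open subset of $V$, there is a nonzero algebraic subbundle $E_+\subset E$ with a smooth metric $h$ having two properties. It dominates the restriction of a smooth metric defined on all of $E$, and its Griffiths curvature is bounded below by a Kähler form of $V$.*

*Proof.* Put $L=3\xi-c_1$, so that $K_{\mathbb P(E)/V}+L=\xi$. Let $A$ be ample on $V$. Choose a rational $\eta>0$ such that $L'=L-\eta A$ still has volume larger than $\operatorname{vol}(\xi)$.

Let $\Phi_m$ be the fixed divisor of $|mL'|$, where $m$ runs through large factorials. The divisors $\Phi_m/m$ decrease, so their integral parts are eventually equal to one divisor $\Phi$. As $m\Phi\le\Phi_m$, we have $\operatorname{vol}(L'-\Phi)=\operatorname{vol}(L')$.

Take $m$ large, and let $mD$ be a general member of $|mL'|$. By Bertini's theorem, its mobile part is reduced and has no component in common with $\Phi_m$. Hence $\lfloor D\rfloor=\Phi$. Let $D_0$ be the part of $\Phi$ whose components dominate $V$, and let $d$ be its degree on a general fiber. We have

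$$\operatorname{vol}(L-D_0)\ge\operatorname{vol}(L'-\Phi)>\operatorname{vol}(\xi).\tag{4.2}$$

In particular $L-D_0$ is big, so $d\le2$.

*The case $d\le1$.* Equip $L$ with the weight $\varphi=\varphi_D+\eta\varphi_A$. Here $\varphi_D$ is the singular weight defined by $D$, and $\varphi_A$ is a smooth weight of positive curvature on $A$. Restrict to a Zariski open subset of $V$ over which the support of $D$ is finite étale. There $\mathcal I(\varphi)=\mathcal O(-D_0)$, and $E_+=\pi_*\mathcal O(\xi-D_0)$ is a subbundle of $E$ of rank $2-d$.

Let $h$ be the $L^2$ metric on $E_+$. Near a branch $\{z=0\}$ of $D$, the integrand is a smooth function times $|z|^{-2b}$ with $b<1$. So $h$ is smooth. It dominates a smooth metric of $E$ because $\varphi$ is locally bounded above on $\mathbb P(E)$. Finally, apply the direct image theorem locally on $V$ to the weight $\varphi_D$. It shows that the Griffiths curvature of $h$ is at least $\eta\,i\partial\overline\partial\varphi_A$.

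*The case $d=2$.* Now $D_0\sim2\xi-M$ for a line bundle $M$ on $V$, and $D_0$ is defined by a section of $S^2E\otimes M^{-1}$. The discriminant of this quadratic form is a section of $2(c_1-M)$. If it were nonzero, then $L-D_0=\xi-(c_1-M)$ would have volume at most $\operatorname{vol}(\xi)$, contrary to (4.2).

Therefore $D_0=2D_1$, where $D_1\sim\xi-B$ is defined by a map $B\to E$ from a line bundle. Since $D_1$ has no vertical component, this map vanishes only in codimension at least 2. The class $L-D_0=\xi+2B-c_1$ is big. So for some $m>0$ there is a nonzero section of

$$S^mE\otimes\mathcal O\big(m(2B-c_1)-A\big).$$

Outside a set of codimension 2, the bundle $S^mE$ has a filtration with graded pieces $jB+(m-j)(c_1-B)$, $0\le j\le m$. Hence $(m+2j)B-jc_1-A$ is effective for some $j\ge0$. As $c_1$ is big, $B$ is big.

We take for $E_+$ the image of $B$. A decomposition of $B$ into an ample and an effective $\mathbb Q$-divisor provides the metric. ∎

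**4.3. Proof of Theorem 1.4.** We check the criterion of Theorem 2.4 for a pair $(V,F')$, with $\dim V=k$.

If $F'$ has rank 1, it defines a rational section of $\mathbb P(E)$ over $V$. On a resolution of the closure of this section, $F'$ extends to the subbundle $\mathcal O(-1)\subset F$. Its dual is big because $E$ is ample. This gives a $P$-negative image.

It remains to treat $F'=F$. We replace $V$ by an alteration on which $\det E$ has a cube root. On $Z=\mathbb P(E)$, which has dimension $N=k+1\le n+1$, put

$$\omega=\tfrac12c_1(E),\qquad\delta=\xi-\omega,\qquad\sigma=\tan\theta,\qquad v(s)=\operatorname{vol}(\omega+s\delta).$$

The relation $\xi^2-c_1\xi+c_2=0$ gives $\delta^2=\omega^2-c_2$, hence

$$\delta^2+\sigma^2\omega^2=\frac{c_1(E)^2}{4\cos^2\theta}-c_2(E).$$

By (1.3) and the projection formula, this class is nonnegative on surfaces in any projective manifold mapping to $Z$. We have $v(0)=0$, and $v(1)>0$ by ampleness. Since $\theta<\pi/N$ in all the cases considered, Corollary 3.3 (a) gives

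$$v(s)>0\qquad\text{if }s\ge1\text{ and }\arctan(s\sigma)<\pi/N.\tag{4.4}$$

It also gives

$$v(3s)>v(s)\qquad\text{if }s\ge1\text{ and }4s\theta\le\pi/N.\tag{4.5}$$

To see this, put $\varphi=\arctan(s\sigma)$ and $\varphi'=\arctan(3s\sigma)$. By concavity, $\varphi\le s\theta$ and $\varphi'\le3s\theta$. So $N(\varphi+\varphi')\le\pi$, and $\sin N\varphi'\ge\sin N\varphi>0$. It follows that $\operatorname{Im}(1+3is\sigma)^N>\operatorname{Im}(1+is\sigma)^N>0$, whence (4.5).

*Suppose that $\theta\le\pi/(4n+4)$.* We have $3\xi-c_1=\omega+3\delta$. So (4.5) with $s=1$ is the hypothesis of Proposition 4.1. The map $F\to E_+^*$ is then a $G$-negative image. This proves (a).

*Suppose that $\theta\le\pi/(12n+12)$.* Put $E'=E\otimes(\det E)^{-1/3}$, so that $E=E'\otimes\det E'$. The corresponding classes are

$$\xi'=\tfrac13(\omega+3\delta),\qquad 3\xi'-c_1(E')=\tfrac13(\omega+9\delta).$$

By (4.5) with $s=3$, Proposition 4.1 applies to $E'$ and yields a pair $(E'_+,h)$.

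If $E'_+$ has rank 1, we tensor $h$ with a smooth semipositive metric on $\det E'$. This gives an image of $F$ of rank 1, which is $N^*$-negative.

If $E'_+$ has rank 2, we give $E$ the metric $h\otimes\det h$. By Demailly–Skoda [DeS80], $\Theta+\operatorname{tr}\Theta\otimes\mathrm{Id}$ is Nakano semipositive for every Griffiths semipositive tensor $\Theta$. Apply this pointwise to the transpose of $\Theta_{E',h}-\kappa_V\otimes\mathrm{Id}$, where $\kappa_V$ is the Kähler form of Proposition 4.1. We find that the curvature of $h\otimes\det h$ is at least $3\kappa_V$ in the dual Nakano sense. The dual metric is bounded, so again we have an $N^*$-negative image.

*Suppose that $\theta<\pi/(n^2+n)$.* We construct a big line subbundle of $E$ on an alteration, in the spirit of [CaF90] for curves. Choose a rational $s>1$ such that $\varphi=\arctan(s\sigma)$ satisfies

$$k\theta<\varphi<\frac\pi{k+1}.$$

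By (4.4), the class $\omega+s\delta$ contains an effective $\mathbb Q$-divisor $\sum a_jY_j$. On $Z$ we have $\omega^{k+1}=\delta^2\omega^{k-1}=0$ and $\delta\omega^k>0$. Therefore

$$\sum a_j\,\omega^kY_j=s\,\delta\omega^k,\qquad\sum a_j\,\delta\omega^{k-1}Y_j=\delta\omega^k.$$

A component that does not dominate $V$ contributes 0 to the first sum and a nonnegative number to the second. So some dominant component $Y$ satisfies

$$\delta\omega^{k-1}Y\le s^{-1}\,\omega^kY.$$

Apply Corollary 3.3 (b) on a resolution of $Y$, where $\omega$ is nef and big. We get

$$\cos^k\!\theta\ \operatorname{vol}_Y(\omega-\delta)\ge(\omega^kY)\,(\cos k\theta-\cot\varphi\,\sin k\theta)=(\omega^kY)\,\frac{\sin(\varphi-k\theta)}{\sin\varphi}>0.$$

Now $\omega-\delta=c_1-\xi$ is the class of the line bundle $B=\ker(E\to\mathcal O(1))$. Thus $B$ is big on $Y$, and $F\to B^*$ is an $N^*$-negative image. This completes the proof of (b). ∎

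## 5. Bundles of arbitrary rank

In this section $E$ satisfies the hypotheses of Theorem 1.7, and $\omega=\frac1rc_1(E)$. Given divisor classes $\delta_1,\dots,\delta_r$ with sum 0, and a curve class $C$ with $\omega C>0$, we put

$$m_i(C)=\frac{\delta_iC}{\omega C},\qquad s_j(C)=m_1(C)+\dots+m_j(C).$$

We write $|m(C)|$ for the euclidean norm of the vector $(m_i(C))$. The next two lemmas use the classical combination of the Hodge index theorem with Bogomolov's inequality (compare [ScT85] and [HuL10, §4.C]).

**5.1. Lemma.** *On a smooth projective surface, suppose that $\omega$ is nef and big, that $A$ is ample, and that $\sum\delta_i^2\ge-r\varepsilon^2\omega^2$. Then*

$$|m(A)-m(\omega)|^2\le|m(\omega)|^2+r\varepsilon^2.$$

*Proof.* Write $\delta_i=m_i(\omega)\,\omega+\delta_i'$ and $A=c\,\omega+A'$, with $\delta_i'$ and $A'$ orthogonal to $\omega$. The intersection form is negative definite on $\omega^\perp$, and $-A'^2\le c^2\omega^2$. By the Cauchy–Schwarz inequality,

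$$\big(m_i(A)-m_i(\omega)\big)^2=\Big(\frac{\delta_i'A'}{c\,\omega^2}\Big)^2\le\frac{-\delta_i'^2}{\omega^2}=m_i(\omega)^2-\frac{\delta_i^2}{\omega^2}.$$

Summing over $i$ gives the result. ∎

**5.2. Lemma.** *Let $T\to X$ be as in Theorem 1.7, and let $A$ be any ample class on $T$. Every subsheaf $\mathcal S\subset E_{|T}$ of rank $j$ satisfies*

$$(c_1(\mathcal S)-j\omega)\,A\le5r^2\varepsilon\ \omega A.$$

*Proof.* Let $\mathcal G_\nu$, of rank $r_\nu$, be the graded pieces of the Harder–Narasimhan filtration with respect to $A$. Let $\delta_1,\dots,\delta_r$ be the classes $c_1(\mathcal G_\nu)/r_\nu-\omega$, each repeated $r_\nu$ times. Additivity of the Chern character and Bogomolov's inequality $\Delta(\mathcal G_\nu)\ge0$ give

$$\sum\delta_i^2=\sum_\nu\frac{\Delta(\mathcal G_\nu)}{r_\nu}-\frac{\Delta(E)}r\ge-r\varepsilon^2\omega^2.$$

Put $m=m(\omega)$ and $m'=m(A)$. The sequence $m'_i$ is nonincreasing. At the indices $j$ where it drops, the bound on $\mu_{\max}$ gives $s_j(\omega)\le r\varepsilon$. By Abel summation,

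$$\langle m,m'\rangle=\sum_{j<r}s_j(\omega)\,(m'_j-m'_{j+1})\le2r\varepsilon\,|m'|.$$

Lemma 5.1 now yields

$$|m'|^2\le2\langle m,m'\rangle+r\varepsilon^2\le4r\varepsilon|m'|+r\varepsilon^2.$$

Hence $m'_1\le|m'|\le5r\varepsilon$. This bounds the maximal slope with respect to $A$ and proves the lemma. ∎

**5.3. Proof of Theorem 1.7.** We check the criterion of Theorem 2.4. If $V$ is a curve, then $E$ has a metric of positive curvature on its normalization ([Ume73], [CaF90]), which is enough. So assume that $k=\dim V\ge2$.

We will use the theorem of [BDPP13]: a divisor class on a projective manifold is pseudoeffective if it is nonnegative on all complete intersection curves of very ample divisors on all smooth modifications.

Let $Z\to X$ be the bundle of complete flags $0=E_0\subset E_1\subset\dots\subset E_r=E$. Put

$$\delta_i=c_1(E_i/E_{i-1})-\omega,\qquad\zeta=-\sum_{j<r}(\delta_1+\dots+\delta_j),\qquad x=5r^3\varepsilon.$$

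The class $\zeta$ is relatively ample. Also $\sum\delta_i^2=-\Delta(E)/r$, which is at least $-r\varepsilon^2\omega^2$ on surfaces.

*Step 1. The class $\eta=\zeta+2x\omega$ is big on every subvariety $W\subset Z$ that maps onto $V$.* A complete intersection curve $C$ on a smooth model of $W$ is an ample divisor on a smooth complete intersection surface $T$. The image of $T$ in $X$ has dimension 2. So Lemma 5.2 gives

$$s_j(C)\le5r^2\varepsilon,\qquad 1\le j<r.\tag{5.4}$$

Thus $(\zeta+x\omega)C\ge0$, and $\zeta+x\omega$ is pseudoeffective on $W$. The class $\eta$ is a proper convex combination of this class and an ample class $\zeta+M\omega$ with $M\gg0$. Hence it is big on $W$.

*Step 2. A flag with nearly equal degrees.* We cut down by divisors, as in Zhang's inequality for successive minima [Zha95]. For a subvariety $W$ of relative dimension $d$ over $V$, consider the condition

$$\eta^{d+1}\omega^{k-1}W\le2r^2x\ \eta^d\omega^kW.\tag{5.5}$$

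It holds for the full inverse image of $V$. Indeed, the direct image of $\zeta^{d+1}$ is a multiple of $\sum\delta_i=0$. So the ratio of the two intersection numbers is $2x(d+1)$, and $d+1\le r^2$.

Suppose that (5.5) holds for $W$, with $d\ge1$. By Step 1, $\eta\cdot W$ is represented by an effective cycle $\sum a_jW_j$. If $W_j$ does not dominate $V$, then $\eta^{d-1}\omega^kW_j=0$. In that case we also have $\eta^d\omega^{k-1}W_j\ge0$, because $\omega^{k-1}W_j$ is represented by an effective cycle contained in fibers. It follows that some dominant $W_j$ satisfies (5.5), with $d-1$ in place of $d$.

We continue until $d=0$ and resolve singularities. This gives an alteration $Y\to V$ with a complete flag of subbundles of $E$, such that

$$-\sum_{j<r}s_j(\omega^{k-1})=\frac{\zeta\,\omega^{k-1}}{\omega^k}\le10\,r^5\varepsilon.$$

Passing to the limit in (5.4), we also have $s_j(\omega^{k-1})\le5r^2\varepsilon$. These two bounds imply $|m_i(\omega^{k-1})|\le20r^5\varepsilon$ for each $i$, so

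$$|m(\omega^{k-1})|\le20\,r^6\varepsilon.$$

*Step 3. All the line bundles $E_i/E_{i-1}$ are big on $Y$.* Let $A_1,\dots,A_{k-1}$ be very ample on a smooth modification of $Y$, and put $C_j=A_1\cdots A_j\,\omega^{k-1-j}$.

The class $\omega$ is semiample and big. So for $j\le k-2$, a multiple of $A_1\cdots A_j\,\omega^{k-2-j}$ is the class of a smooth irreducible surface. Lemma 5.1 on that surface, with $A=A_{j+1}$, gives

$$|m(C_{j+1})|\le2\,|m(C_j)|+\sqrt r\,\varepsilon.$$

Consequently $|m(C_{k-1})|\le2^{n-1}\cdot21\,r^6\varepsilon<\frac12$. By [BDPP13], each class $\delta_i+\frac12\omega$ is pseudoeffective. Hence $c_1(E_i/E_{i-1})=\delta_i+\omega$ is big.

Finally, let $F'\subset F$ be as in Definition 2.3, pulled back to $Y$. Let $i$ be the smallest index such that the linear forms in $F'$ do not all vanish on $E_i$ at the generic point. Restriction to $E_i$ defines a nonzero bounded map $F'\to(E_i/E_{i-1})^*$. By Step 3, this is an $N^*$-negative image. ∎

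## 6. Scope of the hypotheses

**6.1. Complements.** (a) Let $E$ be ample of rank 2, with $c_1^2\equiv4\cos^2\theta\,c_2$ and $0<\theta<\pi/2$. Its Chern roots are formally $e^{\pm i\theta}c_1/(2\cos\theta)$. So $\xi^{k+1}c_1^{n-k}$ is a positive multiple of $\sin(k+1)\theta$. These numbers are positive for all $k\le n$, which forces $\theta<\pi/(n+1)$.

(b) Theorem 1.4 does not follow from the positivity of $E'\otimes\det E'$ for ample $E'$. A rank 2 bundle of that form has, on each curve, only line quotients of degree more than one third of its total degree.

Consider instead the cokernel of

$$(z_0,z_1^m,z_2^m):\mathcal O\to\mathcal O(1)\oplus\mathcal O(m)^{\oplus2}$$

on $\mathbb P^2$. It is ample, with $c_1=2m+1$ and $\Delta=4m-1$. For any given $\theta$, it satisfies (1.3) when $m$ is large. Yet it has a quotient of degree 1 on the line $z_0=0$. The theorem applies to every ample bundle with these Chern classes.

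(c) No inequality (1.3) implies Nakano positivity. For $m\ge4$, let $E_m$ be the cokernel of

$$(z_0,z_1,z_2^m):\mathcal O\to\mathcal O(1)^{\oplus2}\oplus\mathcal O(m)$$

on $\mathbb P^2$. It is ample and $\Delta(E_m)=4m-m^2\le0$, so (1.3) holds for all $\theta$. But

$$H^1(\mathbb P^2,K\otimes E_m)\simeq H^2(\mathbb P^2,K)\ne0.$$

By Nakano's vanishing theorem, $E_m$ is not Nakano positive. The bundles $E_m\boxtimes\mathcal O(1)$ on $\mathbb P^2\times\mathbb P^{n-2}$ give examples in all dimensions.

(d) The bound on $\mu_{\max}$ cannot be dropped from Theorem 1.7 when $r\ge3$. Let $E_0$ be the rank 2 counterexample of [DuX26a], and let $A$ be an ample line bundle on the same surface. For large $m$, the bundle $E_0\oplus(A^m)^{\oplus(r-2)}$ is ample and has negative discriminant. It is not Griffiths positive, since its quotient $E_0$ is not.

(e) The only constant shown here to be optimal is that of Corollary 1.5. The bundle of [DuX26a] has $c_1^2=\frac53c_2$, so some inequality is needed in Theorem 1.4 (a). We have not determined the best angle in (a), nor the best angle in (b) for $n\ge3$. No attempt was made to optimize $\varepsilon$ in Theorem 1.7.

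## References

**[Ber09]** Berndtsson, B.: *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. **169** (2009), 531–560.

**[BeP08]** Berndtsson, B., Păun, M.: *Bergman kernels and the pseudoeffectivity of relative canonical bundles*, Duke Math. J. **145** (2008), 341–378.

**[BlG71]** Bloch, S., Gieseker, D.: *The positivity of the Chern classes of an ample vector bundle*, Invent. Math. **12** (1971), 112–117.

**[BDPP13]** Boucksom, S., Demailly, J.-P., Păun, M., Peternell, Th.: *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013), 201–248.

**[BFJ09]** Boucksom, S., Favre, C., Jonsson, M.: *Differentiability of volumes of divisors and a problem of Teissier*, J. Algebraic Geom. **18** (2009), 279–308.

**[CaF90]** Campana, F., Flenner, H.: *A characterization of ample vector bundles on a curve*, Math. Ann. **287** (1990), 571–575.

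**[Dem21]** Demailly, J.-P.: *Hermitian-Yang-Mills approach to the conjecture of Griffiths on the positivity of ample vector bundles*, Mat. Sb. **212** (2021), no. 3, 39–53.

**[Dem22]** Demailly, J.-P.: *Monge-Ampère functionals for the curvature tensor of a holomorphic vector bundle*, arXiv:2112.14463.

**[DeP04]** Demailly, J.-P., Păun, M.: *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. **159** (2004), 1247–1274.

**[DeS80]** Demailly, J.-P., Skoda, H.: *Relations entre les notions de positivités de P. A. Griffiths et de S. Nakano pour les fibrés vectoriels*, Lecture Notes in Math. **822**, Springer (1980), 304–309.

**[DuX26a]** Du, Y.-H., Xie, S.-Y.: *Ample vector bundles without Griffiths-semipositive metrics*, arXiv:2609.26504.

**[DuX26b]** Du, Y.-H., Xie, S.-Y.: *A first-jet characterization of Griffiths positivity*, arXiv:2609.26528.

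**[Gri69]** Griffiths, P. A.: *Hermitian differential geometry, Chern classes, and positive vector bundles*, in Global Analysis, papers in honor of K. Kodaira, Princeton Univ. Press (1969).

**[HPS18]** Hacon, C., Popa, M., Schnell, C.: *Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun*, Contemp. Math. **712** (2018), 143–195.

**[HuL10]** Huybrechts, D., Lehn, M.: *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge Univ. Press (2010).

**[LSY13]** Liu, K., Sun, X., Yang, X.: *Positivity and vanishing theorems for ample vector bundles*, J. Algebraic Geom. **22** (2013), 303–331.

**[Lüb91]** Lübke, M.: *A note on positivity of Einstein bundles*, Indag. Math. **2** (1991), 311–318.

**[MoT07]** Mourougane, C., Takayama, S.: *Hodge metrics and positivity of direct images*, J. reine angew. Math. **606** (2007), 167–179.

**[OAI26]** OpenAI: *Ample rank-two bundles on the quadric surface without Griffiths-positive metrics*, preprint, September 24, 2026, github.com/openai/math.

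**[PăT18]** Păun, M., Takayama, S.: *Positivity of twisted relative pluricanonical bundles and their direct images*, J. Algebraic Geom. **27** (2018), 211–272.

**[Pin20]** Pingali, V. P.: *A vector bundle version of the Monge-Ampère equation*, Adv. Math. **360** (2020), 106921.

**[ScT85]** Schneider, M., Tancredi, A.: *Positive vector bundles on complex surfaces*, Manuscripta Math. **50** (1985), 133–144.

**[Ume73]** Umemura, H.: *Some results in the theory of vector bundles*, Nagoya Math. J. **52** (1973), 97–128.

**[Zha95]** Zhang, S.: *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. **8** (1995), 187–221.
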